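# The Albers–Hein cuplength estimate: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Hein state that if $F$ is Morse–Bott along $Z$ and the oscillation of $h-F$ is below the spectral gap, then $h$ has at least $\operatorname{cuplength}(Z)+1$ critical points. We show that this is false as stated, already for cubic polynomials on $S^3$. The missing hypothesis is that the cohomology classes of $Z$ extend over the region swept out by the gradient trajectories. With this hypothesis added, we give a short proof under the original compactness assumption. The proof uses only solutions of an ordinary differential equation on finite intervals, excision, and the Thom isomorphism.

## 1. Introduction

### 1.1 The statement of Albers and Hein

Cohomology is singular with coefficients in $\mathbb Z/2$. We write $\operatorname{cl}(Z)$ for the largest number of positive-degree classes on $Z$ with nonzero product.

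Let $M$ be a finite-dimensional Riemannian manifold without boundary, not necessarily compact or complete. Let $F,h\colon M\to\mathbb R$ be smooth. Let $Z\subset\operatorname{Crit}F$ be a closed connected submanifold with $F|_Z=0$ and $\ker\operatorname{Hess}_pF=T_pZ$ for all $p\in Z$. Put
$$
\mathfrak S=\inf\{|F(p)|:p\in\operatorname{Crit}F\setminus Z\},\qquad a=\inf(h-F),\qquad b=\sup(h-F),\qquad \delta=b-a,
$$
where $\inf\emptyset=\infty$. In [AH], $\delta$ is written $\|h-F\|$.

Fix a smooth family of functions $\beta_r\colon\mathbb R\to[0,1]$, $r\ge0$, with these properties:

- $\beta_0=0$, and $\beta_r$ is supported in $[-1,r+1]$;
- $\beta_r$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$;
- $\beta_r=1$ on $[0,r]$ for all large $r$.

Every family allowed in [AH, Convention 3.1] has these properties after rescaling $r$. Consider the equation
$$
\gamma'(s)=-\nabla\big(F+\beta_r(s)(h-F)\big)(\gamma(s)).\tag{$1_r$}
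$$
The *energy* of a solution is $\int|\gamma'|^2\,ds$. The compactness assumption of [AH] is:

> **(A)** For all finite-energy solutions $\gamma_n\colon\mathbb R\to M$ of $(1_{r_n})$, with arbitrary $r_n\geq 0$, and all $s_n\in\mathbb R$, a subsequence of $\gamma_n(\cdot-s_n)$ converges in $C^\infty_{loc}$.

It holds whenever $M$ is compact. The main theorem of [AH] reads as follows.

> **Statement AH** ([AH, Theorem 1.1]). If $\delta<\mathfrak S$ and (A) holds, then $h$ has at least $\operatorname{cl}(Z)+1$ critical points with values in $[-\delta,\delta]$.

### 1.2 Results

**Statement AH is false, so it cannot be proved as printed.** One defect is minor. Adding a constant to $h$ does not change $\delta$, so the interval should be $[a,b]$. This interval is contained in $[-\delta,\delta]$ under the normalisation $a\le0\le b$. The second defect is essential: the count itself is wrong (Theorem 3).

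We first state the corrected theorem. Let $K$ be the closure of the union of the images of all finite-energy solutions $\mathbb R\to\{|F|\le\delta\}$ of the equations $(1_r)$, $r\ge 0$. Then
$$Z\subset K\subset\{|F|\le\delta\}.$$
Assumption (A) implies that $K$ is compact, because it gives every sequence $\gamma_n(s_n)$ a convergent subsequence. This is our only use of (A).

**Theorem 1.** *Suppose that $\delta<\mathfrak S$ and that $K$ is compact. Let $N\supset K$ be open, and let $\alpha_1,\dots,\alpha_k\in H^{\ge1}(N)$, $k\ge0$, be classes whose product is nonzero on $Z$. Put*
$$\Sigma=\operatorname{Crit}h\cap N\cap h^{-1}[a,b].$$

1. *The set $\Sigma$ has at least $k+1$ points.*
2. *If all the $\alpha_j$ vanish on an open set $U$ with $\Sigma\subset U\subset N$, then $h$ takes at least $k+1$ values on $\Sigma$.*

Part 2 is the corrected form of the strengthening conjectured in [AH, Remark 1.2]: if there are at most $k$ critical values, then some $\alpha_j$ is nonzero on every neighbourhood of $\Sigma$.

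**Corollary 2.** *Under the hypotheses of Statement AH, $h$ has a critical point with value in $[a,b]$. It has at least $\operatorname{cl}(Z)+1$ such points in each of the following cases.*

1. *The restriction $H^*(N)\to H^*(Z)$ is onto for some open $N\supset K$. This holds if $Z$ is a retract of $M$, or of a neighbourhood of $\{|F|\le\delta\}$.*
2. *$F$ is proper, and $Z$ consists of local minima or of local maxima of $F$.*

Without an additional hypothesis, the bound "one critical point" cannot be improved for any $Z$.

**Theorem 3.** *For every closed connected manifold $Z$ there are a sphere $M$, an embedding $Z\subset M$, and functions $F,h$ satisfying all hypotheses of Statement AH, with $a\le0\le b$, such that $h$ has exactly one critical point with value in $[-\delta,\delta]$.*

### 1.3 Previous work and what is new

For perturbations that are sufficiently $C^1$-small, the bound $\operatorname{cl}(Z)+1$ is classical. It is due to Weinstein; see also Chang [Ch, Theorem 6.4, p. 135]. Ortega and Ureña [OU] give the history and a Hilbert space version. They also show that a $C^0$-small perturbation can move a saddle point far away, which is compatible with Statement AH.

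Cuplength bounds using classes defined on an isolating neighbourhood belong to Conley index theory [CZ, Fl, DGU]. Rot, Starostka and Waterstraat [RSW] give a version in Morse cohomology. For proper $F$ one can also apply classical Lusternik–Schnirelmann theory to sublevel sets, as anticipated in [AH, Remark 1.2], and I claim no novelty for Theorem 1 in that case. These methods need an isolating neighbourhood or a Palais–Smale condition for $h$. Neither is assumed in Statement AH.

The only earlier argument I know under (A) alone is that of [AH], which follows [AM]. It proves an action–energy inequality, exponential decay, and $W^{1,2}$-compactness of a moduli space. It then uses abstract perturbations of Fredholm sections, generic auxiliary Morse functions, and a chain homotopy of Morse-theoretic products.

The proof below needs none of these. I keep the idea of stretching a trajectory and constraining it at $k$ widely separated times [Ho, Sc, AM, AH], and the classical argument with relative cup products. The simplification is to replace convergence to $Z$ at $\pm\infty$ by boundary conditions at *finite* times, on the negative and positive disc bundles of the Hessian. Solutions are then parametrised by their initial points, and a Thom class detects them. To my knowledge, this proof and Theorem 3 are new.

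The main result we quote is the Thom isomorphism [MS, §10]. For a closed disc bundle $D\to Z$ of rank $\lambda\ge0$, there is a class
$$\tau\in H^\lambda(D,D\setminus Z)\cong H^\lambda(D,\partial D)$$
such that multiplication by $\tau$ is an isomorphism from $H^*(D)\cong H^*(Z)$ onto $H^{*+\lambda}(D,\partial D)$. No lemma of [AH] is used.

## 2. Proof of Theorem 1

Part 2 implies part 1: if $\Sigma$ is finite, take for $U$ a disjoint union of open balls. So fix $U$ as in part 2. Adding a constant to $h$ does not change $(1_r)$, so we may assume that $[a,b]=[0,\delta]$. Thus $u:=h-F$ satisfies $0\le u\le\delta$.

Choose a compact neighbourhood $B\subset N$ of $K$. Let $E^-$ and $E^+$ be the bundles over $Z$ spanned by the negative and positive eigenspaces of $\operatorname{Hess}F$. For small $\rho>0$, the exponential map identifies
$$\{v^-+v^+\in E^-\oplus E^+:\ |v^-|\le\rho,\ |v^+|\le\rho\}$$
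with a neighbourhood of $Z$ in $\operatorname{int}B$. Let $D^\pm\subset E^\pm$ be the closed disc bundles of radius $\rho$, with sphere bundles $\partial D^\pm$. If $E^\pm$ has rank zero, then $D^\pm=Z$ and $\partial D^\pm=\emptyset$. By Taylor's formula, for small $\rho$,
$$F<0\ \text{ on }D^-\setminus Z,\qquad F>0\ \text{ on }D^+\setminus Z.$$

For $T>r+1$, an *$(r,T)$-chord* is a solution $\gamma\colon[-T,T]\to B$ of $(1_r)$ with
$$\gamma(-T)\in D^-,\qquad\gamma(T)\in D^+.$$

We use the following observation twice.

> $(*)$ Let $\gamma_n$ be negative gradient lines in $B$ of a fixed smooth function $f$, defined on intervals of length $1$, with energies tending to $0$. If $\gamma_n(s_n)\to p$, then $p\in\operatorname{Crit}f$.

Indeed, $\min|\nabla f(\gamma_n)|\to0$, and the lengths of the $\gamma_n$ tend to $0$ by Cauchy–Schwarz.

### Step 1. A monotone quantity

*Every chord has energy at most $\delta$ and lies in $\{|F|\le\delta\}$. Moreover, $0\le h(\gamma(s))\le\delta$ whenever $\beta_r(s)=1$.*

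Put $m(s)=\beta_r(\min(s,0))$, so that $\beta_r\le m\le1$. Define
$$L=F(\gamma)+\beta_r\,u(\gamma)+\delta(1-m).$$
For $s\neq0$,
$$L'=-|\gamma'|^2+\beta_r'\,u(\gamma)-\delta m'\le-|\gamma'|^2,$$
because $m'=\beta_r'\ge0$ for $s<0$, while $m'=0\ge\beta_r'$ for $s>0$. The boundary conditions give $L(-T)\le\delta$ and $L(T)\ge0$. Hence the energy is at most $\delta$, and $0\le L\le\delta$.

Since also $0\le L-F(\gamma)\le\delta$, we get $|F(\gamma)|\le\delta$. Finally, $L=h(\gamma)$ wherever $\beta_r=1$.

### Step 2. Long chords avoid all boundaries

*For every $R\geq0$ there is $T>R+1$ such that no $(r,T)$-chord with $r\le R$ meets $\partial B$, starts on $\partial D^-$, or ends on $\partial D^+$.*

Suppose not. Then there are $(r_n,T_n)$-chords $\gamma_n$, with $r_n\le R$ and $T_n\to\infty$, for which the same one of these three events occurs, at times $s_n$. Pass to a subsequence such that
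$$r_n\to r,\qquad s_n\to s_*\in[-\infty,\infty],\qquad\gamma_n(s_n)\to p.$$
The three boundaries are compact and disjoint from $Z$, so $p\notin Z$.

*Suppose $s_*$ is finite.* Then $p\in\partial B$. By Arzelà–Ascoli, a subsequence of $\gamma_n$ converges on compact intervals to a solution $\gamma\colon\mathbb R\to B$ of $(1_r)$. By Step 1, $\gamma$ has finite energy and lies in $\{|F|\le\delta\}$. So $p=\gamma(s_*)\in K\subset\operatorname{int}B$, a contradiction.

*Suppose $s_*=+\infty$.* On $[R+1,T_n]$ the curve $\gamma_n$ is a negative gradient line of $F$ that ends in $\{F\ge0\}$. The energy bound gives times $t_n\in[R+1,s_n-1]$ with $|\nabla F(\gamma_n(t_n))|\to0$. Every limit point of $\gamma_n(t_n)$ is critical for $F$ and has $|F|\le\delta<\mathfrak S$, so it lies in $Z$. Therefore
$$\int_{s_n-1}^{s_n}|\gamma_n'|^2\,ds\le F(\gamma_n(t_n))\longrightarrow0 .$$
By $(*)$, $p$ is critical for $F$. Since $|F(p)|\le\delta<\mathfrak S$, we get $p\in Z$, a contradiction.

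*The case $s_*=-\infty$* is symmetric. Choose $t_n\in[s_n+1,-1]$ in the same way, and bound the energy on $[s_n,s_n+1]$ by $-F(\gamma_n(t_n))$.

### Step 3. A chord that avoids $U$ at $k$ prescribed times

*For every $R\geq0$ and all $t_1,\dots,t_k\in[0,R]$, there are $T$ and an $(R,T)$-chord $\gamma$ with $\gamma(t_j)\notin U$ for all $j$.*

Take $T$ from Step 2, and write $D=D^-$. Multiply the right side of $(1_r)$ by a smooth function that equals $1$ on $B$ and has compact support in $N$. For $(r,x)\in X:=[0,R]\times D$, let $\gamma_{r,x}\colon[-T,T]\to N$ be the solution of this modified equation with $\gamma_{r,x}(-T)=x$. Define the closed sets
$$C=\{(r,x)\in X:\gamma_{r,x}\text{ is an }(r,T)\text{-chord}\},\qquad C_r=\{x:(r,x)\in C\}.$$

Let $\Omega\subset X$ be the open set where $\gamma_{r,x}$ stays in $\operatorname{int}B$ and ends at a point $v^-+v^+$ with $|v^-|,|v^+|<\rho$. Define $\Phi\colon\Omega\to D$ by $\Phi(r,x)=v^-$. Step 2 gives
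$$C=\Phi^{-1}(Z)\subset\Omega,\qquad C\cap([0,R]\times\partial D)=\emptyset .$$
By excision, the Thom class $\tau\in H^\lambda(D,D\setminus Z)$ of $D$ yields a class
$$\Phi^*\tau\in H^\lambda(\Omega,\Omega\setminus C)\cong H^\lambda(X,X\setminus C).$$
Let $\sigma_r\in H^\lambda(D,D\setminus C_r)$ be its restriction to $\{r\}\times D$. By homotopy invariance, the image of $\sigma_r$ in $H^\lambda(D,\partial D)$ does not depend on $r$.

We compute this image at $r=0$. There a chord is a negative gradient line of $F$ from $\{F\le0\}$ to $\{F\ge0\}$, so $C_0=Z$. The map $\Phi(0,\cdot)$ fixes $Z$ pointwise. Its derivative along $Z$ is the automorphism $e^{-2T\operatorname{Hess}F}$ of $TZ\oplus E^-$. It is therefore a diffeomorphism between neighbourhoods of $Z$ in $D$, and by excision it induces an automorphism of $H^\lambda(D,D\setminus Z)\cong\mathbb Z/2$. So $\sigma_0=\tau$.

Consequently, with $V_0=D\setminus C_R$, the class $\sigma_R\in H^\lambda(D,V_0)$ is a lift of $\tau\in H^\lambda(D,\partial D)$.

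For $1\le j\le k$, let $V_j=\{x\in D:\gamma_{R,x}(t_j)\in U\}$. The map $x\mapsto\gamma_{R,x}(t_j)$ is homotopic, along the flow, to the inclusion $D\subset N$. Hence $\alpha_j|_D$ vanishes on $V_j$ and lifts to a class $\tilde\alpha_j\in H^*(D,V_j)$. All the $V_j$ are open in $D$, so we can form the product
$$\tilde\alpha_1\cup\dots\cup\tilde\alpha_k\cup\sigma_R\in H^*(D,\,V_0\cup\dots\cup V_k).$$
Its image in $H^*(D,\partial D)$ is $(\alpha_1\cup\dots\cup\alpha_k)|_D\cup\tau$, which is nonzero by the Thom isomorphism. So $V_0,\dots,V_k$ do not cover $D$. A point $x$ outside their union gives the required chord $\gamma_{R,x}$.

### Step 4. Counting critical values

For large integers $n$, apply Step 3 with $R=(k+1)n$ and $t_j=jn$. By Step 1, the resulting chord restricts to a negative gradient line of $h$,
$$\gamma_n\colon[0,(k+1)n]\to B\cap h^{-1}[0,\delta],$$
of energy at most $\delta$. For $0\le j\le k$, choose $s_{n,j}\in[jn+1,(j+1)n]$ with
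$$|\nabla h(\gamma_n(s_{n,j}))|^2\le\frac{\delta}{n-1}.$$
After passing to a subsequence,
$$\gamma_n(s_{n,j})\to y_j\in\Sigma\quad(0\le j\le k),\qquad\gamma_n(jn)\to p_j\notin U\quad(1\le j\le k).$$
For $1\le j\le k$ we have $[jn,jn+1]\subset[s_{n,j-1},s_{n,j}]$, so
$$h(y_{j-1})-h(y_j)\ \ge\ \limsup_{n\to\infty}\int_{jn}^{jn+1}|\gamma_n'|^2\,ds .$$
If the right side were zero, $(*)$ would give $p_j\in\Sigma\subset U$. Hence
$$h(y_0)>h(y_1)>\dots>h(y_k).\qquad\blacksquare$$

## 3. Proof of Corollary 2

The first assertion is Theorem 1 with $k=0$ and $N=M$. In case 1, extend to $N$ a family of $\operatorname{cl}(Z)$ positive-degree classes with nonzero product, and apply Theorem 1.

In case 2, choose $c$ with $\delta<c<\mathfrak S$ and put $N=\{|F|<c\}$. The normal Hessian is definite. So there are a compact tubular neighbourhood $P$ of $Z$ and $\varepsilon\in(0,c)$ with $|F|>\varepsilon$ on $\partial P$.

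Put $N'=\{|F|<\varepsilon\}$. Then $N'\cap P$ is open and closed in $N'$. Hence $N'$ retracts to $Z$: use the tubular projection on $N'\cap P$ and a constant map elsewhere. Since $F$ is proper and has no critical point with $0<|F|\le c$, the inclusion $N'\subset N$ is a homotopy equivalence. So case 1 applies. $\blacksquare$

## 4. Counterexamples to Statement AH

The examples shrink a critical manifold of saddle type to one degenerate critical point. The idea of fusing critical points goes back at least to Takens [Ta]. In §4.1 and §4.2 the manifold $M$ is closed, so (A) holds.

### 4.1 An explicit example

On $S^3=\{x^2+y^2+z^2+w^2=1\}$, let
$$F_\varepsilon=z\,(z^2+w-1+\varepsilon),\qquad h=F_0,$$
and take $F=F_\varepsilon$ with $\varepsilon>0$ small. Then $h-F=-\varepsilon z$, so $[a,b]=[-\varepsilon,\varepsilon]$ and $\delta=2\varepsilon$.

Off the circle $\Gamma=\{x=y=0\}$, use the coordinates $z$, $w$, $\arg(x+iy)$. There the critical point equations for $F_\varepsilon$ reduce to $z=0$ and $w=1-\varepsilon$. For $\varepsilon=0$ they have no solution off $\Gamma$. For small $\varepsilon>0$ they define a circle $Z$ on which $F_\varepsilon=0$. The Hessian in $(z,w)$ along $Z$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $F_\varepsilon$ is Morse–Bott along $Z$.

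On $\Gamma$, put $(z,w)=(\sin\phi,\cos\phi)$. A critical point on $\Gamma$ must satisfy
$$0=\frac{dF_\varepsilon}{d\phi}=(1-w)(3w^2+w-1)+\varepsilon w=:q_\varepsilon(w).$$
The cubic $q_0$ has the simple roots $1$ and $w_\pm=(-1\pm\sqrt{13})/6$. At the four points of $\Gamma$ with $w=w_\pm$, the values of $h=zw(1-w)$ are approximately $\pm0.221$ and $\pm0.870$. So $(0,0,0,1)$ is the only critical point of $h$ with $|h|\le1/5$.

For small $\varepsilon>0$, two roots of $q_\varepsilon$ are close to $w_\pm$. The third exceeds $1$, because $q_\varepsilon(1)>0$ and $q_\varepsilon(w)\to-\infty$ as $w\to+\infty$. It therefore gives no point of $\Gamma$. Hence $\mathfrak S>1/5>\delta$.

Statement AH predicts $\operatorname{cl}(S^1)+1=2$ critical points of $h$ with values in $[-\delta,\delta]$. There is exactly one.

### 4.2 Proof of Theorem 3

**A local model.** Embed $Z$ in a sphere $S^{n-1}$ with positive codimension. Choose a smooth $f\ge0$ on $S^{n-1}$ that vanishes exactly on $Z$ and equals the squared distance to $Z$ near $Z$. Its critical points outside $Z$ form a compact set. After multiplying $f$ by a constant, we may assume $f\ge1$ on that set.

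For $(x,z)\in\mathbb R^n\times\mathbb R$, put $t=e^{-1/|x|^2}$ and $\theta=x/|x|$. For $0\le\varepsilon<1$, define
$$P_\varepsilon=z(t^2-\varepsilon)-\tfrac13z^3+t^3f(\theta).$$
This extends smoothly over $x=0$, where $t$ vanishes to infinite order and $dP_\varepsilon=-(\varepsilon+z^2)\,dz$. Where $x\ne0$, use the coordinates $(t,\theta,z)$. The critical point equations are
$$df(\theta)=0,\qquad t^2=\varepsilon+z^2,\qquad 2z+3tf(\theta)=0.$$
The second gives $|z|\le t$, and then the third gives $f(\theta)\le2/3$. By the first, $\theta\in Z$. Hence $z=0$ and $t=\sqrt\varepsilon$.

So the origin is the only critical point of $P_0$. For $\varepsilon>0$, the critical set of $P_\varepsilon$ is
$$Z_\varepsilon=\{t=\sqrt\varepsilon,\ \theta\in Z,\ z=0\}\cong Z.$$
Along it, $P_\varepsilon=0$ and the Hessian is $4\sqrt\varepsilon\,dt\,dz+\varepsilon^{3/2}\operatorname{Hess}f$. Thus $P_\varepsilon$ is Morse–Bott along $Z_\varepsilon$.

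**Closing up.** Regard the closed unit ball $\Delta\subset\mathbb R^{n+1}$ as a subset of $M=S^{n+1}$. Choose smooth functions $\tilde h$ and $\psi\ge0$ on $M$, with $\tilde h=P_0$ near $\Delta$ and $\psi^{-1}(0)=\Delta$. By Sard's theorem, $\tilde h/\psi$ has a regular value $\mu$ on $M\setminus\Delta$. Put $h=\tilde h-\mu\psi$.

Then $0$ is a regular value of $h$ on $M\setminus\Delta$, and the origin is the only critical point of $h$ in $\Delta$. The other critical points form a compact set, on which $|h|\ge c$ for some $c>0$.

Let $\chi\colon M\to[0,1]$ be smooth, supported in $\operatorname{int}\Delta$, and equal to $1$ near $\frac12\Delta$. Put $F=h-\varepsilon\chi z$. For small $\varepsilon>0$:

- near $\frac12\Delta$ we have $F=P_\varepsilon$, and $Z_\varepsilon\subset\frac12\Delta$;
- on the closure of $\Delta\setminus\frac12\Delta$ we have $dF\ne0$, because $dh\neq0$ on this compact set;
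- outside $\Delta$ we have $F=h$.

Hence $\mathfrak S\ge c$, while $a\le0\le b$ and $\delta\le2\varepsilon$. Take $\varepsilon<c/4$. Then $\delta<\mathfrak S$, and the origin is the only critical point of $h$ with value in $[-\delta,\delta]$. $\blacksquare$

**Remark.** Enlarging the interval of critical values does not rescue Statement AH. Restrict the last example to $M'=\{|F|<c/2\}$. There $\operatorname{Crit}F=Z_\varepsilon$, and $h$ has one critical point in total.

Assumption (A) still holds on $M'$. Along a finite-energy solution in $M'$, the function $F$ tends at each end to a critical value of $F$ on the sphere, and this value must be $0$. The computation in Step 1 then confines the solution to the compact set $\{|F|\le\delta\}\subset M'$.

### 4.3 The gap in the original argument

In [AH, §4], Morse functions $f_i$ on $Z$ are extended to functions $\bar f_i$ on $M$. Operations $\theta_R$ are defined by counting trajectories with $\gamma(iR)\in W^s(x_i,\bar f_i)$, and $\theta_R$ is asserted to be chain homotopic to $\theta_0$.

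However, the gradient line of $\bar f_i$ from $\gamma(iR)$ to $x_i$ can break at a critical point of $\bar f_i$ outside $Z$. These boundary terms are not accounted for. In algebraic terms, a Morse cocycle of $f_i$ need not be a cocycle of $\bar f_i$. When it is one, its class extends to $M$, and Theorem 1 applies.

In the Floer-theoretic applications of [AH, §5], the classes are pulled back by evaluation at a base point, which gives a retraction onto $Z$. The extension hypothesis is automatic there, so the counterexamples do not affect those applications. The proof in §2 is finite-dimensional and does not reprove them.
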